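\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{The Whitney Extension Problem for Immersed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\da}{\partial^\alpha}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\maketitle

\begin{abstract}
We characterize the compact sets $E\subset\R^n$ which lie on a compact, immersed, $d$-dimensional manifold of class $C^m$, for all $m\ge1$ and $1\le d<n$. The criterion is that, for some $k$, finitely many Glaeser refinements of a bundle of $k$-tuples of jets leave every fiber nonempty. In contrast with the embedded case, no topological condition appears, and the manifold can always be taken to be a sphere. The main step is a finiteness principle for unions of graphs: if every $N$ points of a set lie on $k$ graphs of $C^{m,\omega}$ norm at most $1$, then the whole set lies on $k^p$ graphs of norm at most $C$. Here $N$ and $C$ depend only on $k,m,n$, and $p$ only on $m,d$. The case $k=1$ is Fefferman's finiteness principle. Already for $k=2$, some increase in the number of graphs is unavoidable.
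\end{abstract}

\section{Introduction}

In 1934, Whitney \cite{W1,W2} raised the following question and answered it in one variable.

\begin{problem}\label{prob:W}
Let $f$ be a function on a compact subset of $\R^d$. How can we decide whether $f$ is the restriction of a $C^m$ function on $\R^d$?
\end{problem}

After work of Glaeser \cite{G}, Brudnyi--Shvartsman \cite{BS} and Bierstone--Milman--Paw\l ucki \cite{BMP}, the problem was solved by Fefferman \cite{F1,F2,F3}. His solution has two parts. The quantitative part is the \emph{finiteness principle}: if $f$ can be interpolated with norm at most $1$ on every subset of a certain bounded size, then it can be interpolated everywhere with norm at most $C$. For the qualitative part, one attaches to each point the set of conceivable Taylor polynomials and repeatedly deletes those which Taylor's theorem rules out. This process is called \emph{Glaeser refinement}, and an extension exists exactly when some polynomial survives at every point.

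The geometric form of Problem \ref{prob:W} asks whether a compact set $E\subset\R^n$ lies on a $C^m$ manifold of dimension $d$. It goes back to the 2009 workshop on Whitney problems, where the precise formulation was left open; see \cite{ON} and \cite{FI}. O'Neill \cite{ON} treated embedded manifolds with boundary. His criterion combines a Glaeser refinement with a topological condition, the existence of a continuous field of possible tangent planes. He showed that this condition cannot be dropped for $d\ge3$, and he asked which discrete versions of his results hold.

This paper solves the problem when the manifold is allowed to cross itself.

\begin{problem}\label{prob:imm}
Let $E\subset\R^n$ be compact. How can we decide whether $E$ is contained in the image of a $C^m$ immersion of a compact $d$-dimensional manifold?
\end{problem}

Near any of its points, an embedded manifold is a single graph. The local part of the embedded problem is therefore an instance of Problem \ref{prob:W}. An immersed manifold is locally a finite union of graphs, and we are not told which points of $E$ belong to which graph. The graphs may cross or touch along arbitrary closed sets. So the local part of Problem \ref{prob:imm} is already new, and it leads to a discrete question.

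\begin{problem}\label{prob:fin}
Suppose that every small subset of $E\subset\R^d\times\R^{n-d}$ lies on $k$ graphs of norm at most $1$. Does $E$ lie on boundedly many graphs of bounded norm?
\end{problem}

Theorem \ref{thm:fin} answers Problem \ref{prob:fin} affirmatively, with $k^p$ graphs, where $p=p(m,d)$. It holds in $C^{m,\omega}$ with constants independent of $\omega$. Corollary \ref{cor:sheets} is a version in which no coordinate system is preferred. From Theorem \ref{thm:fin} we deduce our main result, Theorem \ref{thm:main}, which solves Problem \ref{prob:imm}. At each $x\in E$ we consider the $k$-tuples of jets of which at least one passes through $x$, and we refine a number of times that depends only on $k,m,n$. Then $E$ lies on a compact immersed manifold if and only if, for some $k$, a tuple survives at every point. Each refinement is carried out with linear algebra and a limit. No topological condition is needed.

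An example shows what can and cannot be expected. Let $d=2$, $n=4$ and
\[
E_0=\{(z,w)\in\mathbb{C}^2:\ |z|\le1,\ w^2=z^{2m+3}\}.
\]
An embedded $C^1$ surface containing $E_0$ would be tangent to the $z$-plane at the origin, and hence a graph over that plane nearby. So there is no such surface. On the other hand, a branch of $z^{m+3/2}$ multiplied by a cutoff in $\arg z$ is a $C^{m+1}$ function. Thus the part of $E_0$ over a half-disc lies on two $C^m$ graphs, and $E_0$ lies on four. By Theorem \ref{thm:main}, it lies on an immersed sphere.

Now take any $N$ points of $E_0$. Their $z$-coordinates avoid an open sector of angle $2\pi/N$. Cutting off within this sector, we see that the points lie on \emph{two} graphs whose $C^{m+1}$ norms are bounded in terms of $N$ and $m$. But $E_0$ does not lie on two continuous graphs, since $z^{2m+3}$ has no continuous square root on the unit circle. So the number of graphs in Problem \ref{prob:fin} must be allowed to grow, however large the test sets are.

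The main difficulty is the loss of convexity. The finiteness principles for smooth and Lipschitz selection of Fefferman--Israel--Luli \cite{FIL} and Fefferman--Shvartsman \cite{FS} concern convex constraints, and their proofs rest on Helly's theorem. Our constraint at a point is a union of $k$ affine spaces. There are Helly-type and piercing theorems for unions of convex sets, due to Alon--Kalai \cite{AK} and Langberg--Schulman \cite{LS}, and for covering points by $k$ cylinders \cite{APV}. These concern the choice of boundedly many parameters, whereas we must choose jets coherently at all locations and scales. The manifold fitting results of \cite{FMN,FIKLN} concern approximation by one embedded manifold. To our knowledge, Problems \ref{prob:imm} and \ref{prob:fin} have not been answered before.

We borrow several ideas. Our induction on the number of directions in which a jet is free to move is modeled on the induction over bases of jets in \cite{F1,FIL}. Trees, and families of convex sets which vary in a Lipschitz manner (``cores''), are used in \cite{Sh,FS}. The shifted dyadic grids are those of \cite{Ch}. The new ingredient is a Ramsey argument which bounds how often, along one branch of a tree, we must choose between different continuations before a new direction of freedom appears.

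Section \ref{sec:background} collects notation and the results we quote. Section \ref{sec:GR} defines the refinement and ends with the statements of our theorems. Section \ref{sec:tech} contains some combinatorial lemmas. In Section \ref{sec:tree}, the heart of the paper, we prove a selection theorem on trees. We deduce the finiteness principle in Section \ref{sec:fin} and the main theorem in Section \ref{sec:main}.

\section{Background Material}\label{sec:background}

\subsection{Basic Notation}

Fix integers $m\ge1$ and $1\le d<n$. Unless stated otherwise, $C$ denotes a constant depending only on $m,n$ and the number $k$ of graphs under discussion. We write $\#S$ for the cardinality of $S$ and $B(x,r)$ for an open ball.

We split $x\in\R^n$ as $(x',x'')\in\R^d\times\R^{n-d}$. The \emph{graph} of $F:\R^d\to\R^{n-d}$ is the set $\{x:x''=F(x')\}$. Following \cite{ON}, for $Q\in O(n)$ we write $Q^Tx=(x_Q,x_Q^\perp)\in\R^d\times\R^{n-d}$ and
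\[
G_Q(F)=\{x\in\R^n:x_Q^\perp=F(x_Q)\}.
\]

Let $\PP$ be the space of polynomial maps $\R^d\to\R^{n-d}$ of degree at most $m$, and let $J_zF$ be the Taylor polynomial of degree $m$ of $F$ at $z$. We regard $P=(P^1,\dots,P^k)\in\PP^k$ as a single vector-valued polynomial. For $z\in\R^d$ and $t>0$, put
\[
[P]_{z,t}=\max_{|\alpha|\le m}t^{|\alpha|-m}|\da P(z)|.
\]
By Taylor's formula, for every $a\ge1$,
\begin{equation}\label{eq:shift}
[P]_{z,t}\le C(a,m,d)\,[P]_{w,s}\qquad\text{whenever } s\le at \text{ and } |z-w|\le at.
\end{equation}

A \emph{modulus} is a continuous concave function $\omega:[0,\infty)\to[0,1]$ with $\omega(0)=0$ and $\omega(t)=1$ for $t\ge1$. It is nondecreasing, and $\omega(at)\le a\omega(t)$ for $a\ge1$. Set
\[
\|F\|_{C^{m,\omega}}=\max_{|\alpha|\le m}\sup_z|\da F(z)|+\max_{|\alpha|=m}\sup_{z\ne w}\frac{|\da F(z)-\da F(w)|}{\omega(|z-w|)}.
\]
By the \emph{norm} of a graph we mean the $C^{m,\omega}$ norm of the function that defines it.

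\subsection{Manifolds and Coordinates}

A \emph{$C^m$ immersion} is a $C^m$ map from a manifold, possibly with boundary, whose differential is everywhere injective. We will use the disc theorem \cite[Chapter 8, Theorem 3.1]{H}.

\begin{theorem}\label{thm:disc}
Let $\Omega\subset\R^n$ be open and connected, and let $d<n$. Given two smoothly embedded closed $d$-discs in $\Omega$, there is a compactly supported smooth diffeomorphism of $\Omega$ carrying the first onto the second.
\end{theorem}

\begin{lemma}\label{lem:coords}
For each $k$ there are a finite set $\OO_k\subset O(n)$ and $\beta_k>0$ with the following property. For any $d$-dimensional subspaces $W_1,\dots,W_k\subset\R^n$, there is $Q\in\OO_k$ such that $|v|\le\beta_k|v_Q|$ for all $v\in W_1\cup\dots\cup W_k$.
\end{lemma}

\begin{proof}
A generic subspace of dimension $n-d$ meets each $W_i$ trivially. So the inequality holds for some $Q$ and some constant, and then, with twice that constant, for all nearby $k$-tuples. The space of $k$-tuples is compact.
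\end{proof}

\subsection{Results on the Classical Problem}

The constants in the next two theorems depend only on $m$ and $n$, and in particular not on $\omega$. The vector-valued statements follow from the scalar ones, which are reproduced in \cite[Section 1]{Sh}.

\begin{theorem}[Whitney \cite{W1}, Glaeser \cite{G}]\label{thm:WG}
Let $Z\subset\R^d$ be finite. Suppose that $P_z\in\PP$, $z\in Z$, satisfy
\[
[P_z]_{z,1}\le M,\qquad [P_z-P_w]_{z,|z-w|}\le M\omega(|z-w|)\quad(z\ne w).
\]
Then there is $F$ with $\|F\|_{C^{m,\omega}}\le CM$ and $J_zF=P_z$ for all $z\in Z$.
\end{theorem}

\begin{theorem}[Fefferman \cite{F2}]\label{thm:F}
There is an integer $q=q(m,d)\ge2$ with the following property. If every subset of $E\subset\R^n$ with at most $q$ points lies on a graph of norm at most $M$, then $E$ lies on a graph of norm at most $CM$.
\end{theorem}

From now on, $p=p(m,d)$ is the least odd integer greater than $d\binom q2$.

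\section{Glaeser Refinement for Immersed Manifolds}\label{sec:GR}

Let $E\subset\R^n$ be compact and $k\ge1$. Let $N=N(k,m,n)\ge2$ be the integer in Theorem \ref{thm:fin} below. For $Q\in O(n)$ and $x\in E$, put
\[
H_0^Q(x)=\{P\in\PP^k:\ P^i(x_Q)=x_Q^\perp\text{ for at least one }i\}.
\]
We call a family of pairs $(x_j,P_j)\in E\times\PP^k$ \emph{$\eps$-compatible} if $P_i=P_j$ whenever $x_i=x_j$, and
\[
[P_i-P_j]_{(x_i)_Q,\,|x_i-x_j|}\le\eps\qquad\text{whenever }x_i\neq x_j.
\]
Note that the distance $|x_i-x_j|$ is measured in $\R^n$.

\begin{definition}\label{def:GR}
The fiber $H^Q_{l+1}(x_0)$ consists of those $P_0\in H_l^Q(x_0)$ with the following property. For each $\eps>0$ there is $\delta>0$ such that, for all $x_1,\dots,x_N\in E\cap B(x_0,\delta)$, one can choose $P_j\in H^Q_l(x_j)$ so that $(x_0,P_0),\dots,(x_N,P_N)$ are $\eps$-compatible. We stop after $N^2$ steps and set
\[
H^k_*(x)=\{(Q,P):\ Q\in\OO_k,\ P\in H^Q_{N^2}(x)\}.
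\]
\end{definition}

The fibers are not convex, but they remain objects of linear algebra.

\begin{lemma}\label{lem:structure}
Each $H_l^Q(x)$ is a union of affine subspaces of $\PP^k$, whose number is bounded in terms of $k,l,m,n$.
\end{lemma}

\begin{proof}
This is clear for $l=0$. Suppose that every $H^Q_l(x)$ is a union of $b$ affine subspaces, some possibly empty. Given $\vec x=(x_1,\dots,x_N)$ and $\chi\in\{1,\dots,b\}^N$, let $\mathcal Q_\chi(P_0;\vec x)\in[0,\infty]$ be the infimum of
\[
\sum_{\substack{0\le i,j\le N\\ x_i\ne x_j}}\ \sum_{|\alpha|\le m}\frac{|\da(P_i-P_j)((x_i)_Q)|^2}{|x_i-x_j|^{2(m-|\alpha|)}}.
\]
Here $P_j$, $j\ge1$, ranges over the subspace numbered $\chi_j$ at $x_j$, subject to $P_i=P_j$ when $x_i=x_j$. This is a least squares problem. An element $P_0\in H_l^Q(x_0)$ survives if and only if $\min_\chi\mathcal Q_\chi(P_0;\vec x)\to0$ as $\vec x\to(x_0,\dots,x_0)$ in $E^N$.

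Along a fixed ultrafilter converging to $(x_0,\dots,x_0)$, the set of $P_0$ with $\mathcal Q_\chi\to0$ is closed under affine combinations. So $H^Q_{l+1}(x_0)$ is the intersection of $H_l^Q(x_0)$ with a family of sets, each a union of at most $b^N$ affine subspaces. An affine space of dimension $e$ either lies in every member of the family, or is cut by some member into at most $b^N$ proper subspaces. By induction on $e$, it meets the intersection of the family in at most $b^{Ne}$ affine subspaces.
\end{proof}

For $x\in E$, let $\sh(x)$ be the least $k$ such that some neighborhood of $x$ in $E$ is covered by $k$ sets $G_{Q_i}(F^i)$, with $Q_i\in O(n)$ and $F^i\in C^m(\R^d,\R^{n-d})$. If there is no such $k$, put $\sh(x)=\infty$.

\begin{lemma}\label{lem:forward}
If $\sh(x_0)\le k$, then $H_*^k(x_0)\neq\emptyset$.
\end{lemma}

\begin{proof}
Graphs are closed sets. So, shrinking the neighborhood and repeating a graph if necessary, we may assume that all $k$ graphs contain $x_0$. Apply Lemma \ref{lem:coords} to their tangent planes. By the inverse function theorem, there are $r>0$, $Q\in\OO_k$ and $F=(F^1,\dots,F^k)$ of class $C^m$ with $E\cap B(x_0,r)\subset\bigcup_iG_Q(F^i)$. Taylor's theorem and induction on $l$ give $J_{x_Q}F\in H_l^Q(x)$ for all $l$ and all $x\in E\cap B(x_0,r)$.
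\end{proof}

We can now state our results.

\begin{theorem}[Finiteness principle for unions of graphs]\label{thm:fin}
For each $k\ge1$ there are $N$ and $C$, depending only on $k,m,n$, such that the following holds for every modulus $\omega$, every $M>0$ and every set $E\subset\R^n$.

If each subset of $E$ with at most $N$ points is covered by $k$ graphs of norm at most $M$, then $E$ is covered by $k^p$ graphs of norm at most $CM$.
\end{theorem}

A \emph{sheet of norm at most $M$} is the image, under a rigid motion of $\R^n$, of a graph of norm at most $M$.

\begin{corollary}\label{cor:sheets}
For each $k\ge1$ there are $N',c,C>0$, depending only on $k,m,n$, such that the following holds for every modulus $\omega$ and every $E\subset B(0,1)$. If each subset of $E$ with at most $N'$ points is covered by $k$ sheets of norm at most $c$, then $E$ is covered by $k^p$ sheets of norm at most $C$.
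\end{corollary}

\begin{theorem}[Main theorem]\label{thm:main}
For a compact set $E\subset\R^n$, the following are equivalent.
\begin{enumerate}
\item $E$ lies in the image of a $C^m$ immersion of a compact $d$-dimensional manifold, with or without boundary.
\item $E$ lies in the image of a $C^m$ immersion $S^d\to\R^n$.
\item There is $k\ge1$ such that $H_*^k(x)\ne\emptyset$ for every $x\in E$.
\end{enumerate}
Furthermore, for every $x\in E$ and $k\ge1$,
\[
\sh(x)\le k\quad\Longrightarrow\quad H^k_*(x)\neq\emptyset\quad\Longrightarrow\quad\sh(x)\le k^p.
\]
\end{theorem}

\section{Some Technical Lemmas}\label{sec:tech}

\begin{lemma}\label{lem:pigeon}
Let $\Xi$ be a set with at most $b$ elements. Consider a relation ``$\xi$ serves $S$'' between elements of $\Xi$ and finite subsets of a set $X$, such that $\xi$ serves all subsets of any set that it serves. If every $S$ with $\#S\le bN$ is served by some $\xi$, then a single $\xi$ serves every $S$ with $\#S\le N$.
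\end{lemma}

\begin{proof}
Otherwise each $\xi$ fails to serve some $S_\xi$ with $\#S_\xi\le N$, and nothing serves $\bigcup_\xi S_\xi$.
\end{proof}

Helly's theorem fails for unions of convex sets. The next two lemmas restore it at the cost of a dilation, in the spirit of \cite{LS}. The phrase ``any $h$ sets'' means any subfamily with at most $h$ members.

\begin{lemma}\label{lem:helly1}
Define $h_1(0)=1$ and $h_1(b)=2h_1(b-1)+2$. Consider finitely many subsets $Y_j$ of a compact interval $J$, each given as a union of at most $b$ compact intervals. If any $h_1(b)$ of the sets have a common point, then there is $t\in J$ such that, for every $j$, one of the intervals $I$ making up $Y_j$ satisfies $\dist(t,I)\le|I|$.
\end{lemma}

\begin{proof}
We use induction on $b$. If the family is empty, as it must be when $b=0$, any $t\in J$ will do. Otherwise let $\alpha=\max_j\min Y_j$ and $\beta=\min_j\max Y_j$. Adding two sets that attain these values, we see that any $2h_1(b-1)$ sets have a common point in $[\alpha,\beta]$. By Lemma \ref{lem:pigeon}, one closed half $J'$ of $[\alpha,\beta]$ contains a common point of any $h_1(b-1)$ sets. By symmetry, suppose that $J'$ is the left half.

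Each $Y_j$ has an interval $I_j$ containing a point $\ge\beta$. If $I_j$ meets $J'$, then $|I_j|\ge|J'|$, so every $t\in J'$ works for $Y_j$. For each remaining $j$, the set $Y_j\cap J'$ is a union of at most $b-1$ intervals, each contained in an interval of $Y_j$. Apply the induction hypothesis to these sets, in $J'$.
\end{proof}

Call a continuous function $f\ge0$ on an affine space a \emph{gauge} if its sublevel sets are bounded and
\[
f((1-s)U+sU')\le|1-s|f(U)+|s|f(U')\qquad\text{for all }s\in\R.
\]

\begin{lemma}\label{lem:helly}
For all $b\ge1$ and $e\ge0$ there is an integer $h(b,e)$, nondecreasing in $e$, with the following property. Consider finitely many functions $f_j$ on $\R^e$, each the minimum of at most $b$ gauges. If any $h(b,e)$ of the sets $\{f_j\le M\}$ have a common point, then there is a point at which $f_j\le3^eM$ for all $j$.
\end{lemma}

\begin{proof}
Take $h(b,0)=1$. For $e\ge1$, put $h'=h(b,e-1)$ and $h(b,e)=h'h_1(b^{h'})$. For each nonempty set $\mathcal J$ of at most $h'$ indices, $\bigcap_{j\in\mathcal J}\{f_j\le M\}$ is a union of at most $b^{h'}$ compact convex sets, one for each choice of gauges. Let $Y_{\mathcal J}$ be its projection to the first coordinate. Lemma \ref{lem:helly1} applies to the sets $Y_{\mathcal J}$ and gives a number $t$.

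For each $\mathcal J$, one of the convex sets contains points $U,U'$ such that $(1-s)U+sU'$ has first coordinate $t$ for some $s\in[-1,2]$. At this point $f_j\le3M$ for all $j\in\mathcal J$. So any $h'$ of the sets $\{f_j\le3M\}$ have a common point in the hyperplane where the first coordinate is $t$. Apply the induction hypothesis in that hyperplane.
\end{proof}

For $0\le\tau<p$, let $\mathcal D_\tau$ consist of the half-open dyadic cubes in $\R^d$ of side at most $1$, translated by $(\tau/p,\dots,\tau/p)$.

\begin{lemma}[cf.\ \cite{Ch}]\label{lem:grids}
Let $z,w\in\R^d$ with $0<|z-w|<1/p$. For all but at most $d$ values of $\tau$, some cube of $\mathcal D_\tau$ of side at most $2p|z-w|$ contains both $z$ and $w$.
\end{lemma}

\begin{proof}
Let $l\ge0$ be maximal with $|z-w|<2^{-l}/p$, so that $2^{-l}\le2p|z-w|$. Since $p$ is odd, the sets $\tau/p+2^{-l}\Z$, $0\le\tau<p$, are at distance at least $2^{-l}/p$ from one another. So, in each coordinate, at most one grid separates $z$ from $w$ at side length $2^{-l}$.
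\end{proof}

\section{Selections on Trees}\label{sec:tree}

Consider a finite tree with root $o$ and set of leaves $X$. We say that $u$ is \emph{above} $v$, and $v$ is \emph{below} $u$, if $u$ lies on the path from $o$ to $v$; this includes $u=v$. Let $u\wedge v$ be the lowest node above both $u$ and $v$. Let $V$ be a real vector space of dimension $D$. Suppose that each node $u$ carries a norm $|\cdot|_u$ on $V$, and that for some $\kappa\ge1$,
\begin{equation}\label{eq:nested}
|\xi|_u\le|\xi|_v\le\kappa|\xi|_u\qquad\text{whenever $v$ is a child of $u$.}
\end{equation}
A \emph{field} is a map $\Phi$ from the nodes to $V$. We set
\[
\|\Phi\|=\max_{u,v}|\Phi(u)-\Phi(v)|_{u\wedge v}.
\]
A \emph{labeling} of $S\subset X$ is a map $\chi:S\to\{1,\dots,k\}$. The goal of this section is the following theorem. Unlike Theorem \ref{thm:fin}, it involves no increase in $k$.

\begin{theorem}\label{thm:tree}
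Given $D,k,\kappa,q$, there are $N$ and $C$, depending only on these numbers, with the following property. Let $A_x^1,\dots,A_x^k$ be affine subspaces of $V$ for each $x\in X$. Suppose that, for each $S\subset X$ with $\#S\le N$, there is a field $\Phi$ with
\[
\|\Phi\|\le1,\qquad|\Phi(o)|_o\le1,\qquad\Phi(x)\in A^1_x\cup\dots\cup A_x^k\quad(x\in S).
\]
Then there is one labeling $\chi$ of $X$ such that, for each $S\subset X$ with $\#S\le q$, there are $P_x\in A_x^{\chi(x)}$, $x\in S$, with
\[
|P_x|_o\le C,\qquad|P_x-P_y|_{x\wedge y}\le C\quad(x,y\in S).
\]
\end{theorem}

We first treat a homogeneous version. Until Section \ref{sec:treeproof}, each leaf $x$ carries \emph{linear} subspaces $L_x^1,\dots,L_x^k$ of $V$.

\subsection{Frames}

A field $\Phi$ \emph{obeys} $(S,\chi)$ if $\Phi(x)\in L_x^{\chi(x)}$ for all $x\in S$. For a node $u$ and $\xi\in V$, define
\[
\phi_u^{S,\chi}(\xi)=\min\{\|\Phi\|+|\Phi(u)-\xi|_u:\ \Phi\text{ obeys }(S,\chi)\}.
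\]
This is a seminorm, it is at most $|\xi|_u$, and it does not increase when $(S,\chi)$ is restricted to a subset of $S$. If $v$ is below $u$, then $|\Phi(u)-\Phi(v)|_u\le\|\Phi\|$, and so
\begin{equation}\label{eq:up}
\phi_u^{S,\chi}\le2\phi_v^{S,\chi},\qquad\phi_u^{S,\chi}(\Phi(v))\le2\|\Phi\|\quad\text{if $\Phi$ obeys $(S,\chi)$}.
\end{equation}

An \emph{$r$-frame} is a linear map $T:\R^r\to V$. Throughout this section $\R^r$ carries the $\ell^1$ norm $|a|$. For a seminorm $\phi$ on $V$, we write
\[
\phi(T)=\max_{|a|\le1}\phi(Ta)=\max_{1\le l\le r}\phi(Te_l).
\]
In particular this defines $|T|_u$. The \emph{width} of $T$ at $u$ is $\wid_u(T)=\min_{|a|=1}|Ta|_u$.

A frame $T$ is \emph{$(N,M)$-admissible at $u$} if every $S\subset X$ with $\#S\le N$ has a labeling $\chi$ with $\phi_u^{S,\chi}(T)\le M$. Here $S$ need not lie below $u$. The labeling may depend on $S$, but it is the same for all columns of $T$. Thus a wide admissible $r$-frame records $r$ directions of freedom which are available simultaneously.

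Given frames $T,T'$, possibly with different values of $r$, let $\lambda_u(T,T')$ be the least $\lambda\ge1$ such that every $Ta$ with $|a|\le1$ can be written as
\[
Ta=T'b+\xi,\qquad|b|+|\xi|_u\le\lambda,
\]
and such that the same holds with $T$ and $T'$ interchanged. The following properties are immediate:
\begin{align}
&\lambda_u(T,T'')\le\lambda_u(T,T')\lambda_u(T',T''),\label{eq:l1}\\
&\lambda_u\le\lambda_v\le\kappa\lambda_u\quad\text{if $v$ is a child of $u$},\label{eq:l2}\\
&\lambda_u(T,T')\le1+|T-T'|_u\quad\text{if $T$ and $T'$ are both $r$-frames}.\label{eq:l3}
\end{align}

\begin{lemma}[Transport]\label{lem:transport}
Let $K=2\cdot3^{D^2}$. For each $N$ there is $N^+\ge N$, depending only on $N,D,k$, with the following property. Let $T$ be an $r$-frame, $r\le D$, which is $(N^+,M)$-admissible at $u$, and let $x$ be a leaf below $u$. Then there is an $r$-frame $T_x$, with $|T_x-T|_u\le KM$, which is $(N,KM)$-admissible at every node above $x$.
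\end{lemma}

\begin{proof}
Let $h=h(k^N,D^2)$ and $N^+=hN$. For $\#S\le N$, define a function on the space of $r$-frames by
\[
f_S(U)=\min_\chi\max\{\phi_x^{S,\chi}(U),\,|U-T|_u\}.
\]
It is the minimum of at most $k^N$ gauges. Given $h$ such sets $S$, let $S'$ be their union. There are a labeling $\chi$ of $S'$ and fields $\Phi_1,\dots,\Phi_r$ obeying $(S',\chi)$ with $\|\Phi_l\|+|\Phi_l(u)-Te_l|_u\le M$. The frame $U$ with columns $\Phi_l(x)$ satisfies $f_S(U)\le M$ for each of the $h$ sets. By Lemma \ref{lem:helly}, there is $T_x$ with $f_S(T_x)\le3^{D^2}M$ for all $S$. Now use \eqref{eq:up}.
\end{proof}

\subsection{The Induction}

\begin{definition}
Let $u$ be a node and $T$ a frame. The pair $(u,T)$ is \emph{$C$-resolvable} if there are frames $U_x$, indexed by the leaves below $u$, such that the range of $U_x$ lies in one of $L_x^1,\dots,L_x^k$ and, for all $x,y$,
\[
\lambda_u(U_x,T)\le C,\qquad\lambda_{x\wedge y}(U_x,U_y)\le C.
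\]
\end{definition}

\begin{proposition}\label{prop:ind}
For $1\le r\le D+1$ there are $N_r,\Lambda_r,C_r\ge1$, depending only on $D,k,\kappa$, with the following property. If an $r$-frame $T$ is $(N_r,1)$-admissible at $u$ and $\wid_u(T)\ge\Lambda_r$, then $(u,T)$ is $C_r$-resolvable.
\end{proposition}

\begin{proof}
We use downward induction on $r$. For $r=D+1$ every frame has width $0$, and there is nothing to prove. Let $r\le D$ and assume the result for $r+1$. We choose the constants in the following order. First,
\[
\gamma=4\sqrt D\,\Lambda_{r+1},\qquad\nu=\lceil2\gamma+1\rceil^DN_{r+1},\qquad s=Dr+1.
\]
By Ramsey's theorem, there is $R$ such that every coloring of the pairs in $\{1,\dots,R\}$ with $k^\nu$ colors has a monochromatic set of size $s+2$. Put $\nu_R=R\nu$ and $\nu_{j-1}=\nu_j^+$ for $j=R,\dots,1$. Finally, put
\begin{gather*}
N_r=\nu_0,\qquad M=RK^R,\qquad\theta=66M^3\gamma,\qquad\Theta=4M^2\kappa\theta,\\
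M_*=5sM\Theta,\qquad\Lambda_r=2M_*\gamma,\qquad C_*=M_*\gamma C_{r+1}.
\end{gather*}

\medskip\noindent\emph{Step 1: gaining a direction.}
Let $v$ be a node and $Y$ an $r$-frame. Call $(v,Y)$ \emph{loose} if every $S$ with $\#S\le\nu$ has a labeling $\chi$ such that
\begin{equation}\label{eq:loose}
\phi_v^{S,\chi}(Y)\le M_*,\qquad\text{and}\qquad\gamma\,\phi_v^{S,\chi}\le|\cdot|_v\ \text{ on some subspace $Z\subset V$ of dimension $r+1$.}
\end{equation}
We claim that a loose pair with $\wid_v(Y)\ge M_*\gamma$ is $C_*$-resolvable.

By John's theorem, there is a Euclidean norm with $|\xi|_v\le\|\xi\|_2\le\sqrt D\,|\xi|_v$. Let $\Sigma$ be the sphere of radius $\gamma/2$ in the orthogonal complement of the range of $Y$. A subspace $Z$ as in \eqref{eq:loose} meets $\Sigma$, and $\phi_v^{S,\chi}\le1/2$ on $Z\cap\Sigma$. Choose a $1/2$-net $\Xi\subset\Sigma$ with at most $(2\gamma+1)^D$ points. Say that $\xi\in\Xi$ serves $S$ if some labeling $\chi$ satisfies both $\phi_v^{S,\chi}(Y)\le M_*$ and $\phi_v^{S,\chi}(\xi)\le1$. Every $S$ with $\#S\le\nu$ is served. By Lemma \ref{lem:pigeon}, one $\xi$ serves all $S$ with $\#S\le N_{r+1}$.

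The $(r+1)$-frame $Y'(a,t)=Ya/M_*+t\xi$ is therefore $(N_{r+1},1)$-admissible at $v$. By orthogonality,
\[
\|Y'(a,t)\|_2\ge\frac\gamma2\max(|a|,|t|)\ge\frac\gamma4(|a|+|t|),
\]
so $\wid_v(Y')\ge\Lambda_{r+1}$. By induction, $(v,Y')$ is $C_{r+1}$-resolvable. Since $\lambda_v(Y,Y')\le M_*\gamma$, the claim follows from \eqref{eq:l1}.

\medskip\noindent\emph{Step 2: descending until a choice is needed.}
Let $0\le j<R$, and let $Y$ be an $r$-frame which is $(\nu_j,K^j)$-admissible at $v$. For each leaf $x$ below $v$, Lemma \ref{lem:transport} gives a frame $Y_x$, with $|Y_x-Y|_v\le K^{j+1}$, which is $(\nu_{j+1},K^{j+1})$-admissible at every node above $x$.

Call a node $w$ below $v$ \emph{critical} if $\lambda_w(Y_x,Y_y)>\theta$ for some leaves $x,y$ below $w$. By \eqref{eq:l3}, $v$ is not critical. Let $w$ be a \emph{highest} critical node, that is, one with no other critical node above it. Its parent is not critical, so \eqref{eq:l2} gives
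\begin{equation}\label{eq:crit}
\lambda_w(Y_x,Y_y)\le\kappa\theta\qquad\text{for all leaves $x,y$ below $w$.}
\end{equation}
For each such $w$, fix leaves $x,y$ below it with $\lambda_w(Y_x,Y_y)>\theta$. We call $(w,Y_x)$ a \emph{successor} of $(v,Y)$, and we call $Y_y$ its \emph{rival}.

Let $C\ge1$. We claim that if every successor is $C$-resolvable, then $(v,Y)$ is $C^2\kappa^2\theta^3$-resolvable. If a leaf $x$ lies below a highest critical node $w$, put $w_x=w$ and take $U_x$ from the resolution of the successor at $w$. For any other leaf $x$ below $v$, put $w_x=x$. In this case, admissibility of $Y_x$ at $x$ with $S=\{x\}$ gives an $r$-frame $U_x$, with range in some $L_x^i$, such that $|U_x-Y_x|_x\le K^R$. By \eqref{eq:crit} in the first case and \eqref{eq:l3} in the second,
\[
\lambda_{w_x}(U_x,Y_x)\le C\kappa\theta.
\]
If $w_x=w_y$, then $\lambda_{x\wedge y}(U_x,U_y)\le C$. If $w_x\neq w_y$, then $x\wedge y$ is strictly above both $w_x$ and $w_y$, so it is not critical. Hence $\lambda_{x\wedge y}(U_x,U_y)\le(C\kappa\theta)^2\theta$ by \eqref{eq:l1} and \eqref{eq:l2}. Similarly, $\lambda_v(U_x,Y)\le C\kappa\theta(1+K^R)\le C\kappa\theta^2$. This proves the claim.

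\medskip\noindent\emph{Step 3: a long chain of choices.}
Put $C^{(R)}=C_*$, $C^{(j)}=(C^{(j+1)})^2\kappa^2\theta^3$, and $C_r=C^{(0)}$. Suppose that $(u,T)$ satisfies the hypotheses of the proposition but is not $C_r$-resolvable. By Step 2, there is a chain
\[
(u,T)=(u_0,T_0),\ (u_1,T_1),\ \dots,\ (u_R,T_R),
\]
in which each pair is a successor of the preceding one and $(u_j,T_j)$ is not $C^{(j)}$-resolvable. For $1\le j\le R$, let $T_j'$ be the rival of $(u_j,T_j)$. It is $(R\nu,M)$-admissible at $u_j$. Summing the errors from Lemma \ref{lem:transport}, and using \eqref{eq:crit}, we have
\begin{gather}
|T_j-T_i|_{u_i}\le M,\qquad|T_j'-T_i|_{u_i}\le M\qquad(0\le i<j\le R),\label{eq:close}\\
\theta<\lambda_{u_j}(T_j,T_j')\le\kappa\theta\qquad(1\le j\le R).\label{eq:far}
\end{gather}
In particular, $\wid_{u_j}(T_j)\ge\Lambda_r-M\ge M_*\gamma$. By Step 1, no pair $(u_j,T_j)$ is loose. So for each $1\le j\le R$ there is $W_j\subset X$, with $\#W_j\le\nu$, such that
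\begin{equation}\label{eq:witness}
\text{no labeling of $S=W_j$ satisfies \eqref{eq:loose} with $(v,Y)=(u_j,T_j)$.}
\end{equation}
We will contradict this by combining the rivals.

Let $W=W_1\cup\dots\cup W_R$. For each $i\ge1$ there are a labeling $\chi_i$ of $W$ and fields $\Phi_{i,1},\dots,\Phi_{i,r}$ obeying $(W,\chi_i)$ with
\[
\|\Phi_{i,l}\|+|\Phi_{i,l}(u_i)-T_i'e_l|_{u_i}\le M.
\]
Let $Y_i$ be the frame with columns $\Phi_{i,l}(u_R)$. By this inequality and \eqref{eq:up},
\begin{equation}\label{eq:Y}
|Y_i-T_i'|_{u_i}\le M,\qquad\phi_{u_j}^{W_j,\chi_i}(Y_i)\le2M\qquad(1\le i,j\le R).
\end{equation}
Enumerate each $W_j$, and color the pair $i<j$ by the restriction of $\chi_i$ to $W_j$, viewed as an element of $\{1,\dots,k\}^\nu$. Let $i_0<i_1<\dots<i_{s+1}$ be monochromatic.

\medskip\noindent\emph{Step 4: the first condition in \eqref{eq:loose}.}
By \eqref{eq:close}, \eqref{eq:far} and \eqref{eq:Y}, we have $\lambda_{u_i}(T_R,Y_i)\le(1+M)^2\kappa\theta\le\Theta$. Working column by column, we can therefore write
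\[
T_R=Y_ig_i+\Delta_i,\qquad|\Delta_i|_{u_i}\le\Theta,
\]
where $g_i:\R^r\to\R^r$ has operator norm at most $\Theta$. The space of $r$-frames has dimension $s-1$, so there is a nontrivial relation
\[
\mu_1\Delta_{i_1}+\dots+\mu_s\Delta_{i_s}=0.
\]
Choose $\tau\in\{1,\dots,s\}$ to maximize $|\mu_1+\dots+\mu_\tau|$, and rescale the relation so that $\mu_1+\dots+\mu_\tau=1$. Then $|\mu_t|\le2$ for all $t$, and
\begin{equation}\label{eq:comb}
T_R=\sum_{t\le\tau}\mu_tY_{i_t}g_{i_t}-\sum_{t>\tau}\mu_t\Delta_{i_t}.
\end{equation}

Put $j=i_{\tau+1}$. The labelings $\chi_{i_0},\dots,\chi_{i_\tau}$ have a common restriction $\chi$ to $W_j$. Write $\phi=\phi_{u_j}^{W_j,\chi}$. By \eqref{eq:Y},
\begin{equation}\label{eq:served}
\phi(Y_{i_t})\le2M\qquad(0\le t\le\tau).
\end{equation}
For $t>\tau$, the node $u_{i_t}$ is below $u_j$, so $\phi(\Delta_{i_t})\le|\Delta_{i_t}|_{u_j}\le\Theta$. Hence \eqref{eq:comb} gives $\phi(T_R)\le4sM\Theta$. By \eqref{eq:close},
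\[
\phi(T_j)\le4sM\Theta+M\le M_*.
\]

\medskip\noindent\emph{Step 5: the second condition in \eqref{eq:loose}.}
Let $w=u_{i_0}$. By \eqref{eq:close} and \eqref{eq:Y}, we have $|Y_{i_0}-T'_{i_0}|_w\le M$ and $|Y_{i_1}-T_{i_0}|_w\le2M$. So \eqref{eq:far} gives
\[
\lambda_w(Y_{i_0},Y_{i_1})>\frac{\theta}{(1+M)(1+2M)}\ge11M\gamma.
\]
Thus, if we name these two frames $Y,Y'$ in a suitable order, there is $a$ with $|a|\le1$ such that
\begin{equation}\label{eq:sep}
|b|+|Ya-Y'b|_w>11M\gamma\qquad\text{for all }b\in\R^r.
\end{equation}
Also $|Y-T|_u\le2M$ and $|Y'-T|_u\le2M$, again by \eqref{eq:close} and \eqref{eq:Y}.

For $t\in\R$ and $b\in\R^r$, put $\xi=tYa-Y'b$. If $|b|\le3|t|$, then \eqref{eq:sep} gives
\[
|\xi|_w\ge(11M\gamma-3)|t|\ge2M\gamma(|t|+|b|).
\]
If $|b|\ge3|t|$, then $|ta-b|\ge(|t|+|b|)/2$, and the width of $T$ gives
\[
|\xi|_w\ge|\xi|_u\ge(\Lambda_r/2-2M)(|t|+|b|)\ge2M\gamma(|t|+|b|).
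\]
So these vectors $\xi$ form a subspace $Z$ of dimension $r+1$. Since $\tau\ge1$, \eqref{eq:served} applies to both $Y$ and $Y'$, and $\phi(\xi)\le2M(|t|+|b|)$. Therefore $\gamma\phi(\xi)\le|\xi|_w\le|\xi|_{u_j}$ on $Z$.

Steps 4 and 5 together contradict \eqref{eq:witness}. This completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tree}}\label{sec:treeproof}

We apply Proposition \ref{prop:ind}, with $r=1$, in the space $\R\times V$. Let $N_1,\Lambda_1,C_1$ be its constants in dimension $D+1$, and put $N=N_1$ and $C'=2qC_1^q$. We use the norms
\[
|(t,P)|_u=\max(\Lambda|t|,|P|_u),
\]
which satisfy \eqref{eq:nested} for every $\Lambda>0$. Since the tree is finite, we can choose $\Lambda\ge2\Lambda_1$ so large that
\begin{equation}\label{eq:Lambda}
|(t-1,P)|_o\le C'\quad\Longrightarrow\quad t\ne0\ \text{ and }\ |P/t-P|_u\le1\text{ for all nodes }u.
\end{equation}
Let $L_x^i$ be the linear span of $\{1\}\times A_x^i$. The fields $\frac12(1,\Phi)$, with $\Phi$ as in the hypothesis, show that the $1$-frame $Ta=(a/2,0)$ is $(N,1)$-admissible at $o$. Its width is $\Lambda/2$. So $(o,T)$ is $C_1$-resolvable. Let $U_x$ be the resulting frames, and define $\chi(x)$ so that the range of $U_x$ lies in $L_x^{\chi(x)}$.

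Let $x_1,x_2,\dots$ be the points of a set $S$ with $\#S\le q$. We choose vectors $\xi_j=U_{x_j}a_j$ with $|a_j|\le2C_1^j$. Since $\lambda_o(U_{x_1},T)\le C_1$, we can choose $\xi_1$ with $|\xi_1-(1,0)|_o\le2C_1$. For $j>1$, take $i<j$ such that $x_i\wedge x_j$ is as low as possible. Since $\lambda_{x_i\wedge x_j}(U_{x_i},U_{x_j})\le C_1$, we can choose $\xi_j$ with $|\xi_j-\xi_i|_{x_i\wedge x_j}\le2C_1^j$. For every $l<j$, the node $x_j\wedge x_l$ is above $x_i\wedge x_j$, and hence above $x_i\wedge x_l$. By induction on $j$, it follows that
\[
|\xi_j-(1,0)|_o\le C',\qquad|\xi_j-\xi_l|_{x_j\wedge x_l}\le C'.
\]
Write $\xi_j=(t_j,P_j)$. By \eqref{eq:Lambda}, the points $P_{x_j}=P_j/t_j\in A_{x_j}^{\chi(x_j)}$ satisfy the conclusion with $C=C'+2$. \qed

\section{Pasting the Trees Together}\label{sec:fin}

\begin{proof}[Proof of Theorem \ref{thm:fin}]
Rescaling $x''$, we may assume that $M=1$. We will partition $E$ into $k^p$ classes so that
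\begin{equation}\label{eq:goal}
\text{any $q$ points in one class lie on a graph of norm at most $C$.}
\end{equation}
Theorem \ref{thm:F}, applied to each class, then finishes the proof. By Tychonoff's theorem, such a partition of $E$ exists if one exists for every finite subset. So we assume that $E$ is finite.

Let $\delta_*$ be a small negative power of $2$, depending on $E$. In particular, we require that no cube of side $\delta_*$ contain two distinct points of $\{x':x\in E\}$. None of the constants below depends on $\delta_*$.

Fix $\tau$ and a unit cube $o\in\mathcal D_\tau$ which contains $x'$ for some $x\in E$. We build a tree with root $o$. Its interior nodes are the cubes $u\in\mathcal D_\tau$ inside $o$, of side $\delta_u\ge\delta_*$, which contain some $x'$. They are ordered by inclusion, and $z_u$ denotes the center of $u$. Its leaves are the points $x\in E$ with $x'\in o$. Each leaf is a child of the cube of side $\delta_*$ containing $x'$, and we put $z_x=x'$ and $\delta_x=\delta_*$.

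On $V=\PP^k$, define
\[
|P|_u=c_0\max_{v\text{ above }u}\frac{[P]_{z_v,\delta_v}}{\omega(\delta_v)},\qquad A_x^i=\{P:\ P^i(x')=x''\},
\]
where $c_0>0$ is a small constant. By \eqref{eq:shift}, $|P|_u$ is comparable to $c_0[P]_{z_u,\delta_u}/\omega(\delta_u)$, and \eqref{eq:nested} holds with $\kappa=\kappa(m,d)$. Let $N\ge2$ be as in Theorem \ref{thm:tree}.

Suppose that a set $S$ of leaves is covered by the graphs of $F^1,\dots,F^k$, each of norm at most $1$. Put $\Phi(u)=J_{z_u}(F^1,\dots,F^k)$. Then $\Phi(x)\in\bigcup_iA_x^i$ for $x\in S$. By Taylor's theorem and \eqref{eq:shift}, both $\|\Phi\|$ and $|\Phi(o)|_o$ are at most $Cc_0$. We fix $c_0$ so that this is at most $1$. Theorem \ref{thm:tree} now gives a labeling of the leaves. Doing this for every unit cube of $\mathcal D_\tau$, we obtain $\chi_\tau:E\to\{1,\dots,k\}$.

Our classes are the level sets of $(\chi_0,\dots,\chi_{p-1})$. Let $S$ be a set of at most $q$ points in one class. Since $p>d\binom q2$, Lemma \ref{lem:grids} gives one value of $\tau$ such that every pair $x,y\in S$ with $0<|x'-y'|<1/p$ has $x'$ and $y'$ in a common cube of $\mathcal D_\tau$ of side at most $2p|x'-y'|$. Let $i$ be the value of $\chi_\tau$ on $S$. Apply the conclusion of Theorem \ref{thm:tree} in each unit cube of $\mathcal D_\tau$, and keep only the $i$-th components. We obtain $P_x\in\PP$, $x\in S$, with
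\[
P_x(x')=x'',\qquad[P_x]_{x',1}\le C,
\]
and such that, whenever $x$ and $y$ belong to the same tree,
\begin{equation}\label{eq:treecomp}
[P_x-P_y]_{z_u,\delta_u}\le C\omega(\delta_u),\qquad u=x\wedge y.
\end{equation}

If $x'=y'$, then \eqref{eq:treecomp} gives $|x''-y''|\le C\delta_*$, which forces $x=y$ when $\delta_*$ is small enough. If $0<|x'-y'|<1/p$, then $\delta_{x\wedge y}\le2p|x'-y'|$, so \eqref{eq:treecomp} and \eqref{eq:shift} give
\[
[P_x-P_y]_{x',|x'-y'|}\le C\omega(|x'-y'|).
\]
If $|x'-y'|\ge1/p$, the same inequality follows from \eqref{eq:shift} and the bounds on $[P_x]_{x',1}$ and $[P_y]_{y',1}$. Theorem \ref{thm:WG} now gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sheets}]
Suppose that $S\subset E$ is nonempty and is covered by the sheets
\[
\{a_i+O_i(z,F^i(z)):z\in\R^d\},\qquad O_i\in O(n),\quad\|F^i\|_{C^{m,\omega}}\le c,\quad 1\le i\le k.
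\]
We may assume that each of them meets $B(0,1)$. Apply Lemma \ref{lem:coords} to the planes $O_i(\R^d\times\{0\})$ to obtain $Q\in\OO_k$. The map $z\mapsto(a_i+O_i(z,F^i(z)))_Q$ is the sum of an affine map, whose inverse is $\beta_k$-Lipschitz, and a map of norm at most $Cc$. For small $c$ it is a diffeomorphism of $\R^d$. By the inverse function theorem, the sheet is then $G_Q(\tilde F^i)$, where the derivatives of $\tilde F^i$ of orders $1,\dots,m$ are bounded by $C$, and those of order $m$ have modulus of continuity $C\omega$. Since the sheet meets $B(0,1)$, we also have $|\tilde F^i|\le C$ on the ball of radius $2$.

After multiplying by a cutoff, we find that $S$ is covered, in the coordinates given by $Q$, by $k$ graphs of norm at most $C$. Put $N'=N\cdot\#\OO_k$. By Lemma \ref{lem:pigeon}, the same $Q$ works for all $S$ with $\#S\le N$. Apply Theorem \ref{thm:fin} in these coordinates.
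\end{proof}

\section{Constructing the Immersion}\label{sec:main}

To apply Theorem \ref{thm:fin}, we need one modulus $\omega$ that works for all small subsets of $E$ near a given point. A set of $N$ points involves only boundedly many scales, and this is why boundedly many refinements produce such a modulus. In the next lemma we take $Q$ to be the identity and drop it from the notation.

\begin{lemma}\label{lem:modulus}
Let $P_0\in H_{N^2}(x_0)$ and $j_0\ge1$. There are $0<r\le1/2$ and a modulus $\omega$ with the following property. For each $S\subset E\cap B(x_0,r)$ with $\#S\le N$, there are $P_x\in H_0(x)$, $x\in S$, such that
\[
[P_x-P_0]_{x',1}\le C2^{-j_0},\qquad[P_x-P_y]_{x',|x-y|}\le C2^{-j_0}\omega(|x-y|)\quad(x\neq y).
\]
\end{lemma}

\begin{proof}
A \emph{cell of depth $l\ge1$ and index $j$} is a triple $(y,P,\rho)$, with $y\in E$, $P\in H_l(y)$ and $0<\rho\le2^{-j}$, having the following property. For all $y_1,\dots,y_N\in E\cap\overline{B}(y,\rho)$ there are $P_a\in H_{l-1}(y_a)$ such that the pairs $(y_a,P_a)$, together with $(y,P)$, are $2^{-j}$-compatible. By Definition \ref{def:GR}, if $P\in H_l(y)$ and $j$ is given, then $(y,P,\rho)$ is such a cell for all small $\rho$.

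Consider a cell of depth $l\ge2$ and index $j$, and let $j'>j$. For each tuple $(y_1,\dots,y_N)$ as above, fix the $P_a$. Then fix $\rho'\le\rho$ so small that every $(y_a,P_a,\rho')$ is a cell of depth $l-1$ and index $j'$, and that distinct points $y_a$ are at least $3\rho'$ apart. By compactness, finitely many of the sets $\prod_aB(y_a,\rho')$ cover $(E\cap\overline B(y,\rho))^N$. We retain these tuples and call the corresponding cells the \emph{offspring of index $j'$}.

Start from a cell $(x_0,P_0,r)$ of depth $N^2$ and index $j_0$, and form offspring of all indices, repeatedly. For each $j\ge j_0$, only finitely many of the resulting cells have index at most $j$. Let $\delta_j$ be the smallest of their radii. The $\delta_j$ are positive and nonincreasing, and they tend to $0$. For $t>0$, let $j(t)$ be the largest $j$ with $t<\delta_j$, or $j_0$ if there is none. The function $2^{j_0-j(t)}$ is nondecreasing, tends to $0$ as $t\to0$, and equals $1$ for $t\ge r$. Let $\omega$ be its least concave majorant.

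Now let $S$ be given. List in increasing order $j_0<j_1<\dots<j_L$ the following indices: $j_0$, the numbers $j(|x-y|)$ for distinct $x,y\in S$, and one further, largest index such that $2^{1-j_L}$ is less than all these distances. Then $L\le\binom N2+1\le N^2-1$.

At each stage $e=0,\dots,L$, we divide $S$ into groups. Each group is assigned a cell of depth $N^2-e$ and index $j_e$, whose open ball contains the group. At stage $0$ there is one group, assigned to $(x_0,P_0,r)$. To pass from stage $e$ to stage $e+1$, list a group as an $N$-tuple, with repetitions. It lies in $\prod_aB(y_a,\rho')$ for one of the tuples retained for the index $j_{e+1}$. Balls with distinct centers $y_a$ are disjoint. We split the group according to these balls and assign the corresponding offspring.

At stage $L$ the groups are single points, and the depth is at least $1$. So for each $x\in S$ there is $P_x\in H_0(x)$ which is $2^{-j_L}$-compatible with the center and the jet of its last cell. Let $(y_x^e,P_x^e,\rho_x^e)$ be the cell of $x$ at stage $e$. Adding up the differences between consecutive jets and using \eqref{eq:shift}, we get
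\begin{equation}\label{eq:tail}
[P_x-P_x^e]_{x',\rho_x^e}\le C2^{-j_e}.
\end{equation}
The case $e=0$ gives the first inequality of the lemma.

Suppose that $x$ and $y$ are in the same group at stage $e$ and in different groups at stage $e+1$. Put $t=|x-y|$. Their new cells have a common radius $\rho'$, their centers are at some distance $t'\ge3\rho'$, and their jets are $2^{-j_e}$-compatible. Thus $t\ge t'-2\rho'\ge\max(\rho',t'/3)$. By \eqref{eq:tail} at stage $e+1$ and \eqref{eq:shift},
\[
[P_x-P_y]_{x',t}\le C2^{-j_e}.
\]
It remains to check that $j_e\ge j(t)$. This is clear if $j(t)=j_0$. Otherwise $\delta_{j_{e+1}}\le\rho'\le t<\delta_{j(t)}$, so $j_{e+1}>j(t)$. Since $j(t)$ is on our list, $j_e\ge j(t)$.
\end{proof}

\begin{proposition}\label{prop:local}
If $H_*^k(x_0)\neq\emptyset$, then $\sh(x_0)\le k^p$.
\end{proposition}

\begin{proof}
After a rotation, we have $P_0\in H_{N^2}(x_0)$ with $Q$ the identity. Apply Lemma \ref{lem:modulus}, with $j_0$ so large that $C2^{-j_0}\le1/2$. Below, $C_0$ denotes constants which may depend on $x_0$ and $P_0$, but not on $S$.

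Let $S\subset E\cap B(x_0,r)$ with $\#S\le N$. Split $S$ into sets $S_1,\dots,S_k$ so that $P_x^i(x')=x''$ for $x\in S_i$. For $x,y\in S_i$, since $m\ge1$ and $|x-y|\le1$,
\[
|x''-y''|\le|(P_x^i-P_y^i)(x')|+|P_y^i(x')-P_y^i(y')|\le\tfrac12|x-y|+C_0|x'-y'|.
\]
Hence $|x-y|\le C_0|x'-y'|$ on $S_i$. By \eqref{eq:shift}, the polynomials $P_x^i$, $x\in S_i$, satisfy the hypotheses of Theorem \ref{thm:WG} with $M=C_0$. So $S$ is covered by $k$ graphs of norm at most $C_0$. By Theorem \ref{thm:fin}, $E\cap B(x_0,r)$ is covered by $k^p$ graphs of class $C^{m,\omega}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The final assertion is Lemma \ref{lem:forward} together with Proposition \ref{prop:local}. Clearly (2) implies (1).

Assume (1). Every point of the manifold has a neighborhood whose image lies in some $G_Q(F)$ with $F\in C^m$; at a boundary point, first extend the immersion locally across the boundary. By compactness, $E$ is covered by a finite number $k$ of such sets. Lemma \ref{lem:forward} gives (3).

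Assume (3). By Proposition \ref{prop:local} and compactness, $E$ is covered by finitely many sets $G_{Q_j}(F_j)$. Choose $\rho$ with $E\subset B(0,\rho)$. We may assume that $F_j(z)=0$ for $|z|\ge\rho+1$. Let $\psi_j$ be the $C^m$ diffeomorphism of $\R^n$ given, in the coordinates of $Q_j$, by $(z,y)\mapsto(z,y+F_j(z))$. It is the identity outside the cylinder $\{|x_{Q_j}|\le\rho+1\}$. The flat discs
\[
\Delta_j=\{x:\ |x_{Q_j}|\le\rho,\ x_{Q_j}^\perp=0\}
\]
satisfy $E\subset\bigcup_j\psi_j(\Delta_j)$.

Finitely many such cylinders cannot cover $\R^n$, so there is a round $d$-sphere $\Sigma$ disjoint from all of them. Choose disjoint closed caps $\Gamma_j\subset\Sigma$, and a smaller closed cap $\Gamma_j'$ in the interior of each. The sphere $\partial\Gamma_j$ has codimension at least $2$ in $\R^n$, so its complement is connected. By Theorem \ref{thm:disc}, there is a diffeomorphism $g_j$ of $\R^n$ which is the identity near $\partial\Gamma_j$ and carries $\Gamma_j'$ onto $\Delta_j$.

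Define $\iota:\Sigma\to\R^n$ to be $\psi_j\circ g_j$ on $\Gamma_j$ and the inclusion elsewhere. Each $\psi_j\circ g_j$ is the identity near $\partial\Gamma_j$, so $\iota$ is a $C^m$ immersion. Its image contains every $\psi_j(\Delta_j)$, and hence $E$. This proves (2).
\end{proof}

Our proof uses Ramsey's theorem at each stage of an induction, so the resulting bounds on $N$ and $C$ are enormous. We have also made no effort to optimize $p$. The set $E_0$ of the Introduction shows that $k^p$ cannot be replaced by $k$ in Theorem \ref{thm:fin}. We do not know whether it can be replaced by a constant multiple of $k$.

\end{document}
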